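\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tper}{T_{\rm per}}
\newcommand{\tper}{t_{\rm per}}
\newcommand{\PBL}{P_{\rm BL}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Sharp effective gaps and absolutely continuous spectrum\\
in continuous Floquet Hamiltonians}
\author{Claude}
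\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the monodromy operator $M^\varepsilon$ of the driven honeycomb Schr\"odinger equation
\[ i\psi_t=\big(-\Delta+V(x)+2i\varepsilon A(\varepsilon t)\cdot\nabla\big)\psi,\qquad x\in\R^2 . \]
Sagiv and Weinstein showed that a gap of the effective Dirac dynamics gives an \emph{effective gap} of $M^\varepsilon$: a state from a short arc in the gap has a fixed fraction of its norm outside the space of band-limited Dirac wave-packets. We show that every state in the gap, up to distance $O(\varepsilon)$ from its edges, has overlap $O(\varepsilon)$ with that space, and that this order is optimal. We then determine the spectrum inside the gap, which was an open problem. For every $\varepsilon>0$, the spectrum of $M^\varepsilon$ is the whole unit circle and is \emph{purely absolutely continuous}. At almost every quasi-momentum there is an orthonormal basis of smooth Floquet--Bloch modes, each with nonzero mean velocity. These spectral results hold for every smooth real potential that is periodic in time and with respect to the triangular lattice, with no condition on its size or its frequency.
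\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{model}
i\partial_t\psi=H^\varepsilon(t)\psi,\qquad
H^\varepsilon(t)=-\Delta+V(x)+2i\varepsilon A(\varepsilon t)\cdot\nabla,\qquad x\in\R^2 .
\end{equation}
The potential $V$ is a smooth honeycomb potential with a Dirac point $(K,E_D)$; see Section~\ref{sec:FB}. The forcing $A:\R\to\R^2$ is smooth and $\Tper$-periodic, with mean zero. The main example is circular forcing,
\begin{equation}\label{circ}
A(T)=r\big(\cos(2\pi T/\Tper),\ \sin(2\pi T/\Tper)\big).
\end{equation}
\emph{Our aim is to find out which states of \eqref{model} lie in the quasi-energy gap predicted by the Dirac approximation, and how strongly Dirac wave-packets excite them.}

\subsection{Driven honeycomb media and the monodromy operator}

Equation \eqref{model} describes irradiated graphene and arrays of helical waveguides; see \cite{SW22} and its references. Its long-time behavior is governed by the \emph{monodromy operator} $M^\varepsilon$, the unitary propagator over one period $\Tper/\varepsilon$.

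Near the Dirac point, \eqref{model} is approximated by a driven Dirac equation. On band-limited data, the monodromy operator of that equation can have a spectral gap. The approximation discards infinitely many bands. Quasi-energies are defined only modulo the driving frequency, so the discarded bands may all contribute spectrum inside the gap.

\subsection{What is proved in this article}

Let $\PBL$ be the orthogonal projection onto band-limited Dirac wave-packets. The main theorem of Sagiv and Weinstein \cite[Theorem 5.1]{SW22} concerns the forcing \eqref{circ} and a Dirac quasi-energy gap $[-\tilde g,\tilde g]$. Let $g<\tilde g$ and let $\varepsilon$ be small. The theorem states that
\begin{equation}\label{old}
\|(I-\PBL)u\|\ge C_2(\tilde g-g)\|u\|
\end{equation}
whenever $u$ is spectrally supported, for $M^\varepsilon$, in an arc of length at most $C_1(\tilde g-g)$ within the part $[-g,g]$ of the gap. The same paper conjectures that $\spec M^\varepsilon=S^1$ and that there are no eigenvalues. It lists as open the spectral type, both on $L^2(\R^2)$ and at fixed quasi-momentum.

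\emph{Theorem~\ref{thm:main} replaces the constant in \eqref{old} by $(1-C^2\varepsilon^2)^{1/2}$, removes the restriction to short arcs, and shows that the order in $\varepsilon$ is optimal. It also proves both conjectures and identifies the spectral type: purely absolutely continuous on $L^2(\R^2)$, and dense pure point at almost every quasi-momentum.}

The proof has four steps.
\begin{enumerate}
\item Proposition~\ref{prop:eff}: near $K$, each group of bands has a dressed projection that commutes with the monodromy up to $O(\varepsilon^2)$. This gives the upper and lower bounds on the overlap.
\item Proposition~\ref{prop:tight}: as the quasi-momentum $k$ varies, the quasi-energy of a high-momentum state moves faster than that of any low-momentum state. Resonances between the two are therefore rare, and the spectrum is pure point for almost every $k$.
\item Propositions~\ref{prop:far}--\ref{prop:cone}: an eigenvalue with zero velocity becomes \emph{isolated} when $k$ moves into a complex cone along a long lattice vector. The reason is that moving states acquire much larger imaginary quasi-energies.
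\item Section~\ref{sec:ac}: if zero velocity occurred on a set of positive measure, a boundary uniqueness theorem would force the continued eigenvalue to be constant. This is ruled out at large imaginary $k$.
\end{enumerate}

\subsection{Earlier work and remarks}

\paragraph{Effective gaps and near invariance.}
The closest works are \cite{SW22} and its sequel \cite{SW26}, which treats general band degeneracies. The sequel states estimates for the spectral weight of wave-packets outside an arc containing the effective spectrum. They are compared with ours in Remark~\ref{rem:compare}. Neither paper determines the spectral type, and \cite{SW26} again records this problem as open. Step 1 uses the adiabatic commutator method of Kato \cite{Kato50} and Avron, Seiler and Yaffe \cite{ASY}.

\paragraph{Driven equations on a torus.}
At fixed $k$, \eqref{model} is an equation on a two-dimensional torus. The methods of Howland \cite{How89} and of Bambusi and Graffi \cite{BG} need growing gaps between unperturbed eigenvalues, which are absent here. Eliasson and Kuksin \cite{EK} proved reducibility on the standard torus of any dimension, for small analytic potentials and most frequencies. Our potential and frequency are arbitrary and fixed, and $k$ is the only parameter. The clusters of resonant sites in Section~\ref{sec:cl} come from the work of Bourgain \cite{Bou}; see Berti and Maspero \cite{BM} for general flat tori. Removing double resonances by varying a parameter is a familiar idea from localization theory \cite{FSW}.

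\paragraph{Absolute continuity.}
For time-independent periodic potentials, absolute continuity is Thomas' theorem \cite{Thomas,Kuch}. We borrow his use of large imaginary quasi-momenta. His proof also needs analytic band functions, which come from compactness of the resolvent. Here the resolvent is not compact and the eigenvalues are dense. Steps 3 and 4 replace that part of his argument. The reduction of high-momentum resonances to one-dimensional operators is known in the static theory \cite{FKT}. The union of cones in Step 4 is the classical construction of Luzin and Privalov.

\subsection{Structure of the paper}
Sections~\ref{sec:FB} and \ref{sec:eff} introduce the fiber operators and the effective dynamics. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:pfmain} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:eff} and from a general spectral result, Theorem~\ref{thm:gen}. The latter is proved in Sections~\ref{sec:cl}--\ref{sec:ac}, and the former in Section~\ref{sec:pfeff}. Appendix~\ref{app} states the classical facts (A1)--(A7) that we use.

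\subsection{Notation and conventions}
\begin{itemize}
\item $\Lambda=\Z v_1\oplus\Z v_2$, where $|v_1|=|v_2|=1$ and $v_1\cdot v_2=\frac12$. The dual lattice is $\Lambda^*=\Z k_1\oplus\Z k_2$, where $k_a\cdot v_b=2\pi\delta_{ab}$. Its cell has area $8\pi^2/\sqrt3$, and its nonzero vectors have length greater than $1$.
\item $K=(k_1-k_2)/3$. The set $\mathcal B$ is a period parallelogram of $\Lambda^*$ centered at $K$.
\item $D=-i\nabla$. For $y\in\C^2$ we write $y^2=y\cdot y$, without conjugation.
\item Inner products are linear in the second argument. The symbol $|S|$ denotes cardinality for finite sets and length for intervals.
\end{itemize}

\section{Floquet--Bloch theory and Dirac points}\label{sec:FB}

The Bloch transform identifies $L^2(\R^2)$ with $\int^\oplus_{\mathcal B}L^2(\R^2/\Lambda)\,dk$. The fibers of $-\Delta+V$ and of $H^\varepsilon(t)$ are
\[ H(k)=(D+k)^2+V\qquad\text{and}\qquad H(k)-2\varepsilon A(\varepsilon t)\cdot(D+k). \]
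Accordingly $M^\varepsilon=\int^\oplus_{\mathcal B}M^\varepsilon(k)\,dk$.

A honeycomb potential is real, even, $\Lambda$-periodic and invariant under rotation by $2\pi/3$. Generic honeycomb potentials have a Dirac point $(K,E_D)$ \cite{FW}. At such a point, the $K$-pseudoperiodic solutions of $(-\Delta+V)\Phi=E_D\Phi$ form a two-dimensional space, which is invariant under the rotation. It has an orthonormal basis $\Phi=(\Phi_1,\Phi_2)^\top$ with
\begin{equation}\label{vD}
\langle\Phi_a,D\Phi_a\rangle=0,\qquad \langle\Phi_1,2D\Phi_2\rangle=v_D(1,i)^\top,\qquad v_D>0 .
\end{equation}
For an eigenvalue $E$ of $H(K)$, we write $P_E$ for its eigenprojection. We abbreviate $P_{E_D}$ to $P_D$.

\section{Effective dynamics and band-limited wave-packets}\label{sec:eff}

Fix $d_0>0$. Put $k=K+\varepsilon\xi$ with $|\xi|\le d_0$, and put $T=\varepsilon t$. The fiber Hamiltonian becomes
\begin{equation}\label{hT}
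h(T)=H(K)+2\varepsilon\,(\xi-A(T))\cdot(D+K)+\varepsilon^2\big(|\xi|^2-2A(T)\cdot\xi\big).
\end{equation}
Let $M_E(\xi)$ be the monodromy matrix, over $[0,\Tper]$, of the system
\begin{equation}\label{effE}
i\partial_Ty=2P_E\,(\xi-A(T))\cdot(D+K)\,y,\qquad y\in\ran P_E .
\end{equation}
Let $P^\varepsilon_E$ be the Riesz projection of $h(0)$ for a small fixed circle about $E$.

\begin{proposition}\label{prop:eff}
Fix an eigenvalue $E$ of $H(K)$. As $\varepsilon\to0$, in operator norm and uniformly in $|\xi|\le d_0$,
\begin{gather}
P_E^\varepsilon-P_E=O(\varepsilon),\qquad [M^\varepsilon(k),P^\varepsilon_E]=O(\varepsilon^2),\label{comm}\\
\big(e^{iE\Tper/\varepsilon}M^\varepsilon(k)-M_E(\xi)\big)P_E=O(\varepsilon).\label{approx}
\end{gather}
\end{proposition}

By \eqref{vD}, the Hamiltonian in \eqref{effE} for $E=E_D$ is the Dirac symbol $v_D[(\xi_1-A_1)\sigma_1-(\xi_2-A_2)\sigma_2]$, where the $\sigma_a$ are the Pauli matrices. The band-limited Dirac spectrum is
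\[ \Sigma=\bigcup_{|\xi|\le d_0}\spec M_{E_D}(\xi)\subset S^1 . \]
In \cite{SW22} the symbol is written with $\xi+A$. Replacing $\xi$ by $-\xi$ and conjugating by $\sigma_3$ shows that this gives the same set $\Sigma$. The gap in \eqref{old} is an arc $\{e^{iy}:|y|\le\tilde g\Tper\}$ disjoint from $\Sigma$.

As in \cite{SW22}, a \emph{band-limited Dirac wave-packet} is a function $\alpha(\varepsilon x)^\top\Phi(x)$, where $\alpha\in L^2(\R^2;\C^2)$ and $\hat\alpha$ is supported in $|\xi|\le d_0$. Writing $\alpha$ as a Fourier integral shows that, for small $\varepsilon$, the projection onto these functions has fibers
\begin{equation}\label{PBL}
\PBL(k)=P_D\quad\text{if }|k-K|\le\varepsilon d_0,\qquad \PBL(k)=0\quad\text{otherwise.}
\end{equation}

\section{Main results; the sharp effective gap and its spectrum}\label{sec:main}

Let $\Pi^\varepsilon$ be the spectral measure of $\widetilde M^\varepsilon=e^{iE_D\Tper/\varepsilon}M^\varepsilon$. A \emph{Floquet--Bloch mode} is a normalized eigenfunction of a fiber of the monodromy operator. Its \emph{mean velocity} is the average over one period of $\langle\psi(t),2(D+k)\psi(t)\rangle$, where $\psi(t)$ is its evolution.

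\begin{theorem}\label{thm:main}
Consider \eqref{model}, and fix $d_0>0$.
\begin{enumerate}
\item[(a)] There are $C,\varepsilon_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and
\[ \mathcal G^\varepsilon=\{z\in S^1:\dist(z,\Sigma)\ge C\varepsilon\}. \]
If $\Pi^\varepsilon(\mathcal G^\varepsilon)u=u$, then
\[ \|\PBL u\|\le C\varepsilon\|u\|,\qquad\text{that is,}\qquad
\|(I-\PBL)u\|\ge\sqrt{1-C^2\varepsilon^2}\,\|u\| . \]
\item[(b)] Suppose that $A(0)\ne0$, as in \eqref{circ}. Then for every nonempty open arc $J\subset S^1$,
\[ \limsup_{\varepsilon\to0}\ \varepsilon^{-1}\|\PBL\Pi^\varepsilon(J)\|>0 . \]
\item[(c)] For every $\varepsilon>0$, the spectrum of $M^\varepsilon$ is $S^1$ and is purely absolutely continuous. The same holds for the restriction of $M^\varepsilon$ to any set of quasi-momenta of positive measure, such as $|k-K|\le\varepsilon d_0$.
\item[(d)] For every $\varepsilon>0$ and almost every $k$, the operator $M^\varepsilon(k)$ has an orthonormal basis of smooth Floquet--Bloch modes. Each has nonzero mean velocity. The eigenvalues have finite multiplicity and are dense in $S^1$.
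\end{enumerate}
\end{theorem}

Thus the effective gap is never a true gap, even locally in $k$. Parts (c) and (d) are instances of the next theorem, which uses neither honeycomb symmetry nor slow forcing.

\begin{theorem}\label{thm:gen}
Let $W(t,x)$ be real, smooth, $\tper$-periodic in $t$ and $\Lambda$-periodic in $x$. Let $M=\int^\oplus_{\mathcal B}M(k)\,dk$ be the monodromy operator of $i\psi_t=(-\Delta+W(t,x))\psi$ on $L^2(\R^2)$.
\begin{enumerate}
\item[(i)] For almost every $k$, $M(k)$ has an orthonormal basis of smooth eigenfunctions. Its eigenvalues have finite multiplicity and are dense in $S^1$.
\item[(ii)] For almost every $k$, every eigenfunction of $M(k)$ has nonzero mean velocity.
\item[(iii)] The spectrum of $M$ is purely absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Suppose that $\Sigma$ lies in an arc about $1$ whose closure omits $-1$, as it does for weak forcing and small $d_0$. Let $J$ be a small arc about $-1$. In dimension two, the main theorems of \cite{SW26}, as stated in the arXiv version, assert that $\Pi^\varepsilon(J)\PBL=0$ and $\Pi^\varepsilon(J)\mathcal P_0^\varepsilon=O(\varepsilon^3)$ for small $\varepsilon$. Here $\mathcal P_0^\varepsilon$ projects onto the unforced Bloch modes within $O(\varepsilon)$ of $(K,E_D)$. The proof of (b) applies to every projection whose fibers tend to $P_D$ as $k\to K$, and hence to both of these. So those two estimates cannot hold in the stated generality. The correct order of near invariance for $\PBL$ is the one in (a).
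\end{remark}

\begin{remark}
We make no claim about the exceptional null set of quasi-momenta. The proofs of (ii) and (iii) use the arithmetic of the triangular lattice through \eqref{arith}, and we do not claim them for arbitrary lattices.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

We assume Proposition~\ref{prop:eff} and Theorem~\ref{thm:gen}.

\paragraph{Parts (c) and (d).}
Let $b(t)=2\int_0^{\varepsilon t}A(T)\,dT$. This function is periodic, and $b(0)=0$. The Kramers--Henneberger substitution $\psi(t,x)=\varphi(t,x+b(t))$ turns \eqref{model} into
\begin{equation}\label{KH}
i\varphi_t=\big(-\Delta+V(x-b(t))\big)\varphi .
\end{equation}
It changes neither the monodromy operator nor the mean velocities. Theorem~\ref{thm:gen} therefore gives (d) and absolute continuity. By (i), the spectral projection of any nonempty open arc is nonzero in almost every fiber. This gives the rest of (c).

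\paragraph{Part (a).}
Fix $k=K+\varepsilon\xi$ with $|\xi|\le d_0$. Write $U=\widetilde M^\varepsilon(k)$ and $P=P^\varepsilon_{E_D}$. By \eqref{comm}, the compression $B=PUP$ satisfies $B^*B=I+O(\varepsilon^2)$ on $\ran P$. It is therefore within $O(\varepsilon^2)$ of its unitary polar factor. Diagonalizing that factor gives an orthonormal basis $\phi_1,\phi_2$ of $\ran P$ and points $z_1,z_2\in S^1$ with $(U-z_a)\phi_a=O(\varepsilon^2)$.

By \eqref{comm} and \eqref{approx}, $P_D\phi_a=\phi_a+O(\varepsilon)$ and $(M_{E_D}(\xi)-z_a)P_D\phi_a=O(\varepsilon)$. Hence there is a constant $C'$, independent of $\xi$ and $\varepsilon$, such that
\[ \|(U-z_a)\phi_a\|\le C'\varepsilon^2,\qquad \dist(z_a,\Sigma)\le C'\varepsilon,\qquad \|P-P_D\|\le C'\varepsilon . \]
Take $C=2C'+2$. Then $\dist(z_a,\mathcal G^\varepsilon)\ge C'\varepsilon$, and the spectral theorem gives $\|1_{\mathcal G^\varepsilon}(U)\phi_a\|\le\varepsilon$. Thus $\|1_{\mathcal G^\varepsilon}(U)P_D\|\le(2+C')\varepsilon$. Taking adjoints and using \eqref{PBL} proves (a).

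\paragraph{Part (b).}
Put $Y=-2A(0)\cdot(D+K)$. We first show that $Y$ does not preserve $\ran P_D$. If it did, the span of $\Phi_1,\Phi_2$ would be invariant under one directional derivative. By rotation invariance it would then be invariant under both components of $D$. These commute, so the span would contain a plane wave. The wave vector is nonzero because $K\notin\Lambda^*$. This wave and its two rotations would be three independent elements of a two-dimensional space.

Consequently $P_DYP_E\neq0$ for some eigenvalue $E\ne E_D$ of $H(K)$. Choose a unit vector $\phi\in\ran P_E$ with $M_E(0)\phi=\zeta\phi$ and $P_DY\phi\neq0$. We work at $\xi=0$. Expanding the Riesz integral to first order gives
\begin{equation}\label{firstorder}
P_DP^\varepsilon_E\phi=\frac{\varepsilon}{E-E_D}P_DY\phi+O(\varepsilon^2).
\end{equation}

Choose $z_0\in J$ and a smooth $f:S^1\to[0,1]$, supported in $J$, with $f(z_0)=1$. Let $\varepsilon\to0$ along a sequence on which $\zeta e^{-i(E-E_D)\Tper/\varepsilon}=z_0$, and write $U=\widetilde M^\varepsilon(K)$. By \eqref{approx}, $(U-z_0)\phi=O(\varepsilon)$, and so $f(U)\phi=\phi+O(\varepsilon)$. Expanding $f$ in a Fourier series and using \eqref{comm} gives $[f(U),P_E^\varepsilon]=O(\varepsilon^2)$. Since $P_DP_E^\varepsilon=O(\varepsilon)$,
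\[ P_Df(U)P_E^\varepsilon\phi=P_DP_E^\varepsilon f(U)\phi+O(\varepsilon^2)=P_DP_E^\varepsilon\phi+O(\varepsilon^2). \]
By \eqref{firstorder}, $\|P_Df(U)\|>c\varepsilon$ along the sequence, for some $c>0$.

The Dyson series for \eqref{KH} shows that $M^\varepsilon(k)$ is strongly continuous in $k$. Hence $\|\PBL(k)f(\widetilde M^\varepsilon(k))\|>c\varepsilon$ on a neighborhood of $K$, which may depend on $\varepsilon$. Therefore
\[ \|\PBL\Pi^\varepsilon(J)\|\ge\|\PBL f(\widetilde M^\varepsilon)\|\ge c\varepsilon . \]
This proves (b). \qed

\section{Clusters of resonant sites}\label{sec:cl}

We now begin the proof of Theorem~\ref{thm:gen}. Subtracting from $W$ its spatial mean, which is a function of $t$, multiplies $M$ by a constant phase. We may therefore assume that this mean is zero.

Put $\omega=2\pi/\tper$. A \emph{site} is a point $j=(m,n)$ of $\omega\Z\times\Lambda^*\subset\R^3$, and $\delta_j$ is the corresponding basis vector of $\ell^2$. In Fourier variables, the Floquet Hamiltonian $\cK(k)=-i\partial_t+(D+k)^2+W$ is
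\[ (\cK(k)u)(j)=\big(m+(n+k)^2\big)u(j)+\sum_{j'}\widehat W(j-j')u(j') . \]
We use this formula for all $k\in\C^2$, on the maximal domain of the diagonal part. For real $k$ the operator is self-adjoint, finitely supported vectors form a core, and (A1) relates it to $M(k)$. Set
\[ w(r)=\sum_{|j|\ge r}|\widehat W(j)|,\qquad w_0=w(0). \]
Then $\|W\|\le w_0$, and $w(r)$ decays faster than every power of $r$.

For $S\subset\Lambda^*$, let $1_S$ be the projection onto the sites with $n\in S$. We say that $u$ is \emph{supported in $S$} if $1_Su=u$. Let $\cK_S(k)$ be the compression of $\cK(k)$ to these sites.

\subsection{Decomposition of approximate solutions}

Fix $\Gamma\subset\Lambda^*$, $k\in\C^2$, $\lambda\in\C$ and $L\ge5$. We consider only sites with $n\in\Gamma$, and put
\[ \cT=\cK_\Gamma(k)-\lambda,\qquad d_j=m+(n+k)^2-\lambda . \]
A site is \emph{resonant} if $|d_j|\le L$. Join two resonant sites if their distance is at most $L$. The connected components are the \emph{clusters}. The \emph{cell} $Y_a$ of a cluster $a$ is the set of sites within distance $L/3$ of it. Distinct cells are disjoint. We write $u_a=1_{Y_a}u$.

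\begin{lemma}\label{lem:geom}
Any two sites $(m,n)$ and $(m',n')$ of one cell satisfy $|n-n'|\le5L^3$.
\end{lemma}

\begin{proof}
Project the cluster to the plane by $(m,n)\mapsto y=n+\re k$. The image is a connected graph. Consider an edge from $y$ to $y+\gamma$, where $\gamma\in\Lambda^*$ and $0<|\gamma|\le L$. Comparing the real parts of $d_j$ at its ends gives $\big||y+\gamma|^2-|y|^2\big|\le3L$. Hence $|y\cdot\gamma|\le L^2$, and the same bound holds at the other end.

Suppose that two nonparallel edges $\gamma,\gamma'$ meet at $y$. Since $|\det(\gamma,\gamma')|\ge1$, Cramer's rule gives $|y|\le2L^3$. A path whose interior vertices lie outside this disc is therefore contained in a line. At each of its vertices, the component of $y$ along that line has modulus at most $L^2$. Such a path has diameter at most $2L^2$.

It follows that the graph either has diameter at most $2L^2$, or lies in $|y|\le2L^3+2L^2$. Finally, $4L^3+4L^2+L\le5L^3$.
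\end{proof}

\begin{lemma}\label{lem:split}
For each integer $q\geq1$ there is $L_q$, depending only on $q$ and $W$, such that the following holds for $L\ge L_q$. Let $u\in\dom\cT$ and put
\[ \eta=\|\cT u\|+L^{-q}\|u\| . \]
Then, for all coefficients with $|\theta_a|\le1$,
\[ \Big\|u-\sum_au_a\Big\|\le\eta,\qquad
\Big\|\cT\sum_a\theta_au_a\Big\|\le2\eta,\qquad
\sum_a\|\cT u_a\|^2\le4\eta^2 . \]
\end{lemma}

\begin{proof}
Let $X_r$ be the set of sites at distance greater than $r$ from every resonant site, and put $g(r)=\|1_{X_r}u\|$. Let $r_0=L/(6q+6)$. Restrict the identity $du=\cT u-Wu$ to $X_{r+r_0}$. For $r\ge0$ this gives
\[ L\,g(r+r_0)\le\|\cT u\|+w_0\,g(r)+w(r_0)\|u\| . \]
For $L\ge2w_0$, iterating $q+1$ times gives
\[ g(L/6)\le\frac2L\big(\|\cT u\|+w(r_0)\|u\|\big)+\Big(\frac{w_0}L\Big)^{q+1}\|u\|\le\frac{C_q}{L}\,\eta . \]
This implies the first estimate.

Let $\theta=\sum_a\theta_a1_{Y_a}$, so that $\cT\theta u=\theta\cT u+[W,\theta]u$. If $j'\notin X_{L/6}$ and $|j-j'|\le L/6$, then $j$ and $j'$ lie in the same cell. Thus, for large $L$,
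\[ \|[W,\theta]u\|\le2w_0\,g(L/6)+2w(L/6)\|u\|\le\eta . \]
This proves the second estimate. To obtain the third, square the second and average over all signs $\theta_a=\pm1$ on an arbitrary finite family of cells.
\end{proof}

\begin{corollary}\label{cor:loc}
In the setting of Lemma~\ref{lem:split}, let $S\subset S'\subset\Gamma$. Suppose that $S'$ contains every point of $\Gamma$ within $5L^3$ of $S$.
\begin{enumerate}
\item[(a)] There is a restriction $u'$ of $u$ to a set of sites such that $u'$ is supported in $S'$, $\|\cT u'\|\le2\eta$ and $\|1_S(u-u')\|\le\eta$.
\item[(b)] If $k$ and $\lambda$ are real and $\dist(\lambda,\spec\cK_{S'}(k))\ge\rho$, where $0<\rho\le1$, then $\|1_Su\|\le3\eta/\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $u'$ be the sum of the $u_a$ over the cells that contain a site with $n\in S$. The two lemmas give (a). In case (b), we also have $\rho\|u'\|\le\|1_{S'}\cT u'\|\le2\eta$.
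\end{proof}

\subsection{Separation of quasi-energies with different velocities}

\begin{lemma}\label{lem:trans}
Let $e\in\R^2$ be a unit vector, $k_0\in\R^2$, $R\ge1$ and $0<\rho\le1$. Let $S,S'\subset\Lambda^*$ be finite sets such that
\[ R/8\le e\cdot(n'-n)\le8R\qquad\text{for all }n\in S,\ n'\in S' . \]
For a bounded interval $I$, the set of $s\in I$ with
\[ \dist\big(\spec\cK_S(k_0+se),\ \spec\cK_{S'}(k_0+se)\big)<2\rho \]
has measure at most $C|S||S'|(1+|I|)\rho$. The constant $C$ depends only on $\omega$.
\end{lemma}

\begin{proof}
The operator $\cK_S(k_0+se)$ is the Floquet Hamiltonian of a system of $|S|$ ordinary differential equations. Its monodromy matrix is unitary and analytic in $s$. By (A1) and (A2), its spectrum consists of $|S|$ analytic branches and their translates by $\omega\Z$. If a branch has unit eigenvector $u$, its derivative is $2\langle u,e\cdot(n+k_0+se)u\rangle$.

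The difference between a branch for $S'$ and a branch for $S$ therefore has derivative in $[R/4,16R]$. On $I$, it comes within $2\rho$ of at most $C(1+R|I|)$ points of $\omega\Z$. Each such point accounts for a set of measure at most $16\rho/R$. Now sum over the pairs of branches.
\end{proof}

\section{The spectrum at fixed quasi-momentum: proof of Theorem \ref{thm:gen}(i)}\label{sec:pp}

Let $N$ run over the powers of $2$. For $e\in\{\pm(1,0),\pm(0,1)\}$, define the following subsets of $\Lambda^*$:
\[ B_N=\{|n|_\infty\le N\},\qquad S_N^e=\{e\cdot n\ge2N,\ |n|_\infty\le7N\}. \]
We call $k\in\R^2$ \emph{regular} if, for all four $e$ and all sufficiently large $N$,
\begin{equation}\label{regular}
\dist\big(\spec\cK_{B_N}(k),\ \spec\cK_{S^e_N}(k)\big)\ge2N^{-5}.
\end{equation}
By Lemma~\ref{lem:trans} and Fubini's theorem, \eqref{regular} fails on a subset of $\mathcal B$ of measure $O(N^4N^{-5})$. By the Borel--Cantelli lemma, almost every $k\in\mathcal B$ is regular.

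Let $\mu_j$ be the spectral measure of $\cK(k)$ in the state $\delta_j$.

\begin{proposition}\label{prop:tight}
Let $k$ be regular, $\lambda\in\R$ and $\cT=\cK(k)-\lambda$. Suppose that
\begin{equation}\label{density}
\liminf_{r\downarrow0}\ r^{-1}\mu_j([\lambda-r,\lambda+r])>0\qquad\text{for some site }j .
\end{equation}
This holds, in particular, whenever $\lambda$ is an eigenvalue.
\begin{enumerate}
\item[(a)] Let $y_i$ be unit vectors supported in $\{|n|_\infty\le R_i\}$, where $R_i\ge1$ and $R_i^5\|\cT y_i\|\to0$. Then a subsequence converges in norm to an element of $\ker\cT$.
\item[(b)] The space $\ker\cT$ is nonzero and finite-dimensional. Its elements are smooth functions of $(t,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a quasimode at low momenta.}
Let $r=N^{-14}$, and let $u$ be the normalization of $1_{[\lambda-r,\lambda+r]}(\cK(k))\delta_j$. For large $N$,
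\[ \|\cT u\|\le N^{-14},\qquad |u(j)|=\mu_j([\lambda-r,\lambda+r])^{1/2}\ge cN^{-7}. \]
Write $j=(m,n)$. Apply Corollary~\ref{cor:loc}(a) with $S=\{n\}$, $S'=B_N$, $L=N^{1/4}$ and $q=56$. Then $\eta\le2N^{-14}$ and $\|u'\|\ge cN^{-7}-\eta$. After normalizing, we obtain for all large $N$ a unit vector $x_N$ such that
\begin{equation}\label{quasi}
x_N\text{ is supported in }B_N,\qquad \|\cT x_N\|\le N^{-6}.
\end{equation}

\emph{Step 2: an estimate on annuli.}
By \eqref{quasi}, $\lambda$ is within $N^{-6}$ of $\spec\cK_{B_N}(k)$. By \eqref{regular}, it is at distance at least $N^{-5}$ from each $\spec\cK_{S_N^e}(k)$. Apply Corollary~\ref{cor:loc}(b), with $L=N^{1/4}$, to the four sets $\{e\cdot n\ge3N,\ |n|_\infty\le6N\}$. For every $Q$, all sufficiently large $N$ and all $u\in\dom\cT$, we get
\begin{equation}\label{annulus}
\|1_{\{3N\le|n|_\infty\le6N\}}u\|\le12N^5\|\cT u\|+N^{-Q}\|u\| .
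\end{equation}

\emph{Step 3: compactness.}
Sum \eqref{annulus}, with $Q=1$, over $N'\le N\le R_i$. For large $N'$ this gives
\[ \|1_{\{|n|_\infty\ge3N'\}}y_i\|\le24R_i^5\|\cT y_i\|+2/N' . \]
For fixed $N'$, the formula for $\cT$ shows that $m\,1_{\{|n|_\infty<3N'\}}y_i$ is bounded in $\ell^2$. Hence $(y_i)$ is precompact. Since $\cT$ is closed, (a) follows.

Applying (a) to \eqref{quasi} shows that $\ker\cT\ne\{0\}$. On $\ker\cT$, estimate \eqref{annulus} gives uniform rapid decay in $n$. The argument just given shows that the unit ball of $\ker\cT$ is compact, so the kernel is finite-dimensional. Rapid decay in $n$ gives smoothness in $x$, and the equation then gives smoothness in $t$.
\end{proof}

\paragraph{Pure point spectrum.}
Let $k$ be regular. By (A4), condition \eqref{density} holds for $\mu_j$-almost every $\lambda$. So each $\mu_j$ is carried by the countable set of eigenvalues. Since the $\delta_j$ form a basis, $\cK(k)$ has pure point spectrum.

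\paragraph{Density of the eigenvalues.}
For almost every $k$, the number $2k\cdot k_1/\omega$ is irrational. It is the linear coefficient of the polynomial $r\mapsto|n_r+k|^2/\omega$, where $n_r=rk_1+r^2k_2$. Fix $\lambda\in\R$. By (A5), along a sequence of integers $r\to\infty$ there are sites $j_r=(m_r,n_r)$ with $d_{j_r}\to0$.

If $j'=(m',n')$ is fixed and $n'\neq0$, then $|n'\cdot n_r|\to\infty$, and so $|d_{j_r+j'}|\to\infty$. For fixed $\rho$, put
\[ u_r=\delta_{j_r}-\sum_{|j'|<\rho,\ n'\ne0}\frac{\widehat W(j')}{d_{j_r+j'}}\,\delta_{j_r+j'} . \]
Then $\|u_r-\delta_{j_r}\|\to0$. Since $\widehat W(m',0)=0$, we also have $\limsup\|(\cK(k)-\lambda)u_r\|\le w(\rho)$. Letting $\rho\to\infty$ shows that $\lambda\in\spec\cK(k)$. Thus $\spec\cK(k)=\R$, and (A1) gives Theorem~\ref{thm:gen}(i). \qed

\section{Complex quasi-momenta}\label{sec:complex}

Let $v=lv_1+v_2$, where $l$ is a large positive integer. Put
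\[ \ell=|v|,\qquad e=v/\ell,\qquad \kappa=\ell^{-2},\qquad p=e\cdot(n+k). \]
We regard $p$ also as a multiplication operator. Throughout this section $k$ is real, and $\ell$ exceeds a threshold that depends only on $W$ and $\omega$.

A \emph{row} is a set $\Lambda^*\cap(n_0+\R e)$ with $n_0\in\Lambda^*$. We need three facts:
\begin{equation}\label{arith}
\begin{gathered}
e\cdot\Lambda^*\subset\frac{2\pi}\ell\Z,\qquad
\Lambda^*\cap\R e=\beta\Z e\ \text{ with }\ 4\ell\le\beta\le4\pi\ell,\\
\text{the lines containing distinct rows are at least $1/\ell$ apart.}
\end{gathered}
\end{equation}
The first holds because $v\in\Lambda$. For the second, $sv\in\Lambda^*$ means that $s(2l+1)/2$ and $s(l+2)/2$ lie in $2\pi\Z$. This is true for $s=4\pi$, and it implies $3s/2\in2\pi\Z$. The third holds because the spacing of the lines is $8\pi^2/(\sqrt3\beta)$.

\subsection{A lower bound for the velocity on a row}

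\begin{lemma}\label{lem:row}
There is a $(2\pi/\ell)$-periodic Borel set $G_\ell\subset\R$, whose complement has density $O(1/\ell)$, such that the following holds when $e\cdot k\in G_\ell$.
\begin{enumerate}
\item[(a)] $|p|\ge2\kappa$ for all $n\in\Lambda^*$.
\item[(b)] Let $\Gamma$ be a row, $\lambda\in\R$, and $R=2^i\ell$ for an integer $i\ge0$. If $u$ is a unit vector supported in $\Gamma\cap\{|p|\le R\}$ and $\|(\cK_\Gamma(k)-\lambda)u\|\le R^{-10}$, then $|\langle u,pu\rangle|\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $G_\ell$.}
On a row, $p$ runs through a set $\sigma+\beta\Z$, and the transverse component of $n+k$ is constant. So, up to an additive constant, $\cK_\Gamma(k)$ depends only on $\sigma\in\R/\beta\Z$. Define the following subsets of the row:
\[ S_\pm=\{R/4\le\pm p\le2R\},\qquad S'_\pm=\{-2R\le\pm p\le R/8\}. \]
Call $\sigma$ \emph{bad} if $\dist(\sigma,\beta\Z)<2\kappa$, or if
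\[ \dist(\spec\cK_{S_\pm},\spec\cK_{S'_\pm})<2R^{-5} \]
for some sign and some $R=2^i\ell$. The additive constant does not affect this condition.

For fixed $R$, the four sets change only a bounded number of times as $\sigma$ runs through a period. Each has $O(R/\ell)$ points. By Lemma~\ref{lem:trans}, the bad set has measure at most
\[ 4\kappa+C\sum_{R=2^i\ell}(R/\ell)^2\,\ell\,R^{-5}=O(\ell^{-2}) \]
in $\R/\beta\Z$. Let $G_\ell$ consist of those $s$ for which $s+(2\pi/\ell)\Z$ contains no bad point. By \eqref{arith}, $\beta\in(2\pi/\ell)\Z$. Hence the complement of $G_\ell$ has measure $O(\ell^{-2})$ in each interval of length $2\pi/\ell$. If $e\cdot k\in G_\ell$, no row has a bad value of $\sigma$. In particular, (a) holds.

\emph{Proof of (b).}
We prove by induction on $i$ that $|\langle u,pu\rangle|\ge\kappa+R^{-3}$. If $R=\ell$, only one value of $p$ occurs in the support of $u$, because $\beta\ge4\ell$. The claim then follows from (a).

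For $R\ge2\ell$ we use Corollary~\ref{cor:loc} on $\Gamma$, with $L=R^{1/4}$ and $q=40$. Then $\eta\le2R^{-10}$ and $5L^3\le R/16$.

Suppose first that $\lambda$ is within $R^{-5}$ of $\spec\cK_{S_+}$. It is then at distance at least $R^{-5}$ from $\spec\cK_{S_+'}$. Corollary~\ref{cor:loc}(b) gives $\|1_{\{-R\le p\le R/16\}}u\|\le6R^{-5}$, and so $\langle u,pu\rangle\ge R/20$. This is more than we need. The case of $S_-$ is symmetric.

In the remaining case, Corollary~\ref{cor:loc}(b) gives $\|1_{\{|p|\ge R/3\}}u\|\le12R^{-5}$. Apply Corollary~\ref{cor:loc}(a) with $S=\{|p|<R/3\}$. We obtain $u'$, supported in $\{|p|\le R/2\}$, with
\[ \|u-u'\|\le13R^{-5},\qquad \|(\cK_\Gamma(k)-\lambda)u'\|\le4R^{-10}. \]
The vector $u'/\|u'\|$ satisfies the hypothesis at scale $R/2$. By induction,
\[ |\langle u,pu\rangle|\ge\kappa+8R^{-3}-CR^{-4}\ge\kappa+R^{-3}. \qedhere \]
\end{proof}

\subsection{Fredholm estimates}

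For $z\in\C\setminus\R$ we have
\begin{equation}\label{Kz}
\cK(k+ze)=\cK(k)+2zp+z^2,\qquad \cK(k+ze)^*=\cK(k+\bar ze).
\end{equation}
The domain is $\dom\cK(k)\cap\dom p$, which does not depend on $z$. So this is a holomorphic family of type (A) in the upper half-plane \cite[Chapter VII]{Kato}. We write $\tau=\im z$.

\begin{proposition}\label{prop:far}
Let $e\cdot k\in G_\ell$. Let $z,\lambda\in\C$ satisfy
\[ 0<|\tau|\le\ell^{-224},\qquad |\re z|\le|\tau|,\qquad |\im\lambda|\le\kappa|\tau|/4 , \]
and put $\cT=\cK(k+ze)-\lambda$. For $u\in\dom\cT$, let $\eta=\|\cT u\|+\tau^2\|u\|$. There is a restriction $u'$ of $u$, supported in $\{|n+k|\le2|\tau|^{-1/7}\}$, such that
\[ \|\cT u'\|\le2\eta,\qquad \|u-u'\|\le\frac{5\eta}{\kappa|\tau|} . \]
Moreover, $\cT$ is Fredholm.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:split} on all of $\Lambda^*$, with $L=|\tau|^{-1/224}\ge\ell$ and $q=448$. Note that $|\tau|^{-1/7}=L^{32}$. Call a cell \emph{far} if it contains a site with $|n+k|>2L^{32}$. We claim that
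\begin{equation}\label{farcell}
\|\cT y\|\ge\kappa|\tau|/2\qquad\text{for every unit vector $y$ that vanishes outside one far cell.}
\end{equation}
We may assume that $\|\cT y\|\le|\tau|$. By \eqref{Kz},
\[ \im\langle y,\cT y\rangle=2\tau\langle y,py\rangle+2\tau\re z-\im\lambda . \]
Since $2|\tau|\le\kappa/4$, it is enough to show that $|\langle y,py\rangle|\ge\kappa/2$. If $p$ has one sign on the cell, this follows from Lemma~\ref{lem:row}(a).

Otherwise Lemma~\ref{lem:geom} gives $|p|\le5L^3$ on the cell. The transverse component $p^\perp$ of $n+k$ then has one sign there, and $|p^\perp|\ge L^{32}$. Take two sites $j,j'$ of the cell that lie on different rows, with $|j-j'|\le L$ and $j'$ resonant. By \eqref{arith}, their values of $(p^\perp)^2$ differ by at least $2L^{32}/\ell\ge2L^{31}$. Hence
\[ |d_j|\ge2L^{31}-36L^6-2L\ge L^{31}. \]
It follows that the cluster lies on a single row $\Gamma$, and that $|d_j|\ge L^{31}$ at every site of the cell off that row. From $dy=\cT y-Wy$ we get
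\[ \|y-1_\Gamma y\|\le(1+w_0)L^{-31}. \]
On the cell, $2zp+z^2-i\im\lambda=O(|\tau|L^3)$. Therefore
\[ \|(\cK_\Gamma(k)-\re\lambda)1_\Gamma y\|\le CL^{-31}, \]
where $C$ depends only on $W$. Choose $R=2^i\ell$ in $[5L^3,10L^3)$. Since $R^{-10}\ge10^{-10}L^{-30}$, Lemma~\ref{lem:row}(b) applies to the normalization of $1_\Gamma y$. Using $\kappa\ge L^{-2}$, we obtain
\[ |\langle y,py\rangle|\ge\kappa\|1_\Gamma y\|^2-CL^{3-62}\ge\kappa/2 . \]
This proves \eqref{farcell}.

Let $u'$ be the sum of the $u_a$ over the cells that are not far. Lemma~\ref{lem:split} and \eqref{farcell} give $\|\cT u'\|\le2\eta$ and
\[ \|u-u'\|\le\eta+\frac2{\kappa|\tau|}\Big(\sum_a\|\cT u_a\|^2\Big)^{1/2}\le\frac{5\eta}{\kappa|\tau|}. \]
Since $5|\tau|/\kappa\le\frac12$, it follows that
\[ \|u\|\le2\|1_{\{|n+k|\le2L^{32}\}}u\|+\frac{10}{\kappa|\tau|}\|\cT u\| . \]
The projection in this estimate is compact from $\dom\cT$, with the graph norm, to $\ell^2$. Hence $\cT$ has closed range and finite-dimensional kernel. The same argument applies to $\cT^*$, so $\cT$ is Fredholm.
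\end{proof}

The next statement is our version of Thomas' argument.

\begin{proposition}\label{prop:thomas}
If $e\cdot k\in G_\ell$ and $\lambda\in\R$, then the set $\{\tau>0:\lambda\in\spec\cK(k+i\tau e)\}$ is discrete in $(0,\infty)$.
\end{proposition}

\begin{proof}
Write $\cT=\cK(k+i\tau e)-\lambda=d+W$. By Lemma~\ref{lem:row}(a), $|d_j|\ge2\tau|p|\ge4\kappa\tau$. So $\cT$ is invertible for large $\tau$. The Fredholm property is open, so by (A3) it suffices to show that $\cT$ is Fredholm for every $\tau>0$. Proposition~\ref{prop:far} covers $\tau\le\ell^{-224}$.

Let $\tau>\ell^{-224}$. Split $W=W_e+W'$, where $W_e$ contains the Fourier modes with $n\in\R e$. The spatial mean of $W$ vanishes, so \eqref{arith} gives
\[ \|W_e\|\le w(\ell)\le\ell^{-226}\le\kappa\tau . \]
Thus $\cT_e=d+W_e$ is invertible, and
\begin{equation}\label{Te}
\cT_e^{-1}=(I+d^{-1}W_e)^{-1}d^{-1}=d^{-1}(I+W_ed^{-1})^{-1}.
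\end{equation}

Fix $j'=(m',n')$ with $n'\notin\R e$. Suppose that $d_j$ and $d_{j+j'}$ are both bounded on some set of sites $j$. The imaginary parts bound $e\cdot n$, and the difference of the real parts bounds $n'\cdot n$. Hence $n$ is bounded on that set, and then so is $m$. Since $|d_j|\ge4\kappa\tau$ everywhere, it follows that $|d_jd_{j+j'}|\to\infty$ as $|j|\to\infty$.

The operator $W'$ is a norm-convergent sum of multiples of shifts by such $j'$. Therefore $d^{-1}W'd^{-1}$ is compact. By \eqref{Te}, $(W'\cT_e^{-1})^2$ is compact. Hence $\cT=(I+W'\cT_e^{-1})\cT_e$ is Fredholm.
\end{proof}

\subsection{Continuation of an eigenvalue with zero velocity}

\begin{proposition}\label{prop:cone}
Let $k$ be regular, with $e\cdot k\in G_\ell$. Let $\lambda$ be an eigenvalue of $\cK(k)$ whose eigenprojection $P$ satisfies $PpP=0$. For each $\nu\in(0,\kappa/4)$ there is $\tau_\nu>0$ with the following property. If $|\re z|<\tau<\tau_\nu$, then the spectrum of $\cK(k+ze)$ in the closed disc of radius $\kappa\tau/4$ about $\lambda$
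\begin{enumerate}
\item[(a)] lies within $\nu\tau$ of $\lambda$;
\item[(b)] consists of finitely many eigenvalues of finite algebraic multiplicity;
\item[(c)] is nonempty.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that there is $c>0$ such that
\begin{equation}\label{ring}
\|(\cK(k+ze)-\lambda-\tau\mu)u\|\ge c|\tau|\,\|u\|
\end{equation}
whenever $|\tau|>0$ is small, $|\re z|\le|\tau|$, and $\mu\in\C$ satisfies $\nu\le|\mu|\le\kappa/4$.

If not, there are admissible $z_i\to0$, $\mu_i\to\mu\ne0$ and unit vectors $u_i$ with $\|\cT_iu_i\|=o(|\tau_i|)$. Here $\cT_i$ denotes the operator in \eqref{ring}. By Proposition~\ref{prop:far} we may truncate and renormalize $u_i$, keeping this property. We may thus assume that $u_i$ is supported in $\{|n|_\infty\le R_i\}$, where $R_i=3|\tau_i|^{-1/7}$. By \eqref{Kz},
\[ R_i^5\|(\cK(k)-\lambda)u_i\|\le C|\tau_i|R_i^6\to0 . \]
By Proposition~\ref{prop:tight}, a subsequence converges to a unit vector $\phi\in\ran P$, and $p\phi\in\ell^2$. Since $\langle p\phi,\phi\rangle=0$,
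\[ \frac{\langle\phi,\cT_iu_i\rangle}{\tau_i}
=\frac{2z_i}{\tau_i}\langle p\phi,u_i\rangle+\Big(\frac{z_i^2}{\tau_i}-\mu_i\Big)\langle\phi,u_i\rangle\longrightarrow-\mu . \]
The left side tends to zero, which is a contradiction. This proves \eqref{ring}.

Estimate \eqref{ring} covers the adjoint operators as well. So, for small $\tau>0$, the closed annulus about $\lambda$ with radii $\nu\tau$ and $\kappa\tau/4$ lies in the resolvent set. The resolvent is bounded there by $1/(c\tau)$. This gives (a). By Proposition~\ref{prop:far}, the operator is Fredholm throughout the disc, and (A3) gives (b).

For (c), take a unit vector $\phi\in\ran P$. Since $p\phi$ is orthogonal to $\ker(\cK(k)-\lambda)$, it lies in the closure of the range. So there is a finitely supported $\chi$ with $\|(\cK(k)-\lambda)\chi+2p\phi\|\le c/4$. Then
\[ \|(\cK(k+ze)-\lambda)(\phi+z\chi)\|\le c|z|/4+O(|z|^2). \]
If the disc contained no spectrum, the maximum principle would bound the resolvent at its center by $1/(c\tau)$. The left side above would then be at least $c\tau\|\phi+z\chi\|$. Since $|z|\le\sqrt2\,\tau$, this is impossible for small $\tau$.
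\end{proof}

\section{Absolute continuity: proof of Theorem \ref{thm:gen}(ii) and (iii)}\label{sec:ac}

Fix a Borel set $\mathcal N\subset\R$ of measure zero. We shall prove that, for almost every $k$,
\begin{equation}\label{goal}
\text{$\cK(k)$ has no eigenvalue in $\mathcal N$, and every eigenvector has }\langle u,(n+k)u\rangle\ne0 .
\end{equation}
The second assertion is (ii). To obtain (iii), let $\mathcal N$ be the preimage, under $\lambda\mapsto e^{-i\lambda\tper}$, of a null Borel set in $S^1$. By (i) and \eqref{goal}, the spectral projection of $M(k)$ onto that set vanishes for almost every $k$. Hence so does the spectral projection of $M$.

\paragraph{Step 1: reduction to a line.}
The projection onto $\ker(\cK(k)-\lambda)$ is the strong limit of $ir(\cK(k)-\lambda+ir)^{-1}$ as $r\downarrow0$. Its matrix entries are therefore Borel functions of $(k,\lambda)$. So the set of pairs $(k,\lambda)$ for which $\lambda$ is an eigenvalue is Borel, and it has countable sections. By (A6), it suffices to treat one Borel eigenvalue function $\lambda(k)$, defined on a Borel set $\mathcal E\subset\mathcal B$ of regular points. Let $P(k)$ be its full eigenprojection.

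The set $\{k\in\mathcal B:e\cdot k\notin G_\ell\}$ has measure $O(1/\ell)$, and $\ell$ can be taken arbitrarily large. We may therefore fix $\ell$ and assume that $e\cdot k\in G_\ell$ on $\mathcal E$. By Fubini's theorem, we may work on a single line $k=k_0+se$. We write $\lambda(s)$, $P(s)$ and $p_s$ for the corresponding objects.

By Lusin's theorem, it is enough to consider a compact set $F$ of values of $s$ on which $\lambda(s)$, $P(s)$ and $p_sP(s)$ are continuous. For the last two, continuity is meant in the Hilbert--Schmidt norm.

\paragraph{Step 2: the derivative is the velocity.}
Eigenvectors are smooth. Hence, for $s,s'\in F$,
\[ (\lambda(s)-\lambda(s'))\,P(s')P(s)=(s-s')\,P(s')(2p_s+s'-s)P(s). \]
Put $c(s)=2\tr(P(s)p_sP(s))/\tr P(s)$, which is continuous on $F$. Taking traces gives
\begin{equation}\label{FH}
\frac{\lambda(s)-\lambda(s')}{s-s'}=c(s)+o(1)\qquad\text{uniformly on $F$ as }|s-s'|\to0 .
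\end{equation}
At each non-isolated point of $F$, the operator identity then gives $2P(s)p_sP(s)=c(s)P(s)$.

Near a point where $c\ne0$, the map $\lambda|_F$ is bi-Lipschitz by \eqref{FH}. The preimage of $\mathcal N$ there is thus a null set. So both assertions of \eqref{goal} hold for $\lambda(s)$ at almost every point where $c(s)\neq0$. It remains to show that
\[ F_0=\{s\in F:\ s\text{ is not isolated and }c(s)=0\} \]
has measure zero. Suppose that it does not.

\paragraph{Step 3: gluing the cones.}
Put $\nu=\kappa/16$. Proposition~\ref{prop:cone} applies at every $s\in F_0$. By countable subadditivity and \eqref{FH}, there are $\tau_*>0$ and a set $F_1\subset F_0$ of positive outer measure such that
\[ \tau_\nu\ge\tau_*\ \text{ on }F_1,\qquad \operatorname{diam}F_1<\tau_*/4,\qquad
|\lambda(s)-\lambda(s')|\le\tfrac\nu2|s-s'|\ \text{ on }F_1 . \]
Define the connected open sets
\begin{align*}
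\Omega&=\{\zeta\in\C:\ \dist(\re\zeta,F_1)<\im\zeta<\tau_*\},\\
\Omega'&=\{\zeta\in\C:\ 2\dist(\re\zeta,F_1)<\im\zeta<\tau_*/2\}.
\end{align*}

For $\zeta\in\Omega$, put $\tau=\im\zeta$ and choose $s\in F_1$ with $|\re\zeta-s|<\tau$. Let $\lambda_1(\zeta),\dots,\lambda_r(\zeta)$ be the eigenvalues of $\cK(k_0+\zeta e)$ within $4\nu\tau$ of $\lambda(s)$, counted with algebraic multiplicity. By Proposition~\ref{prop:cone}, $1\le r<\infty$, and all of them lie within $\nu\tau$ of $\lambda(s)$.

This collection does not depend on the choice of $s$. Indeed, another choice $s'$ has $|s-s'|<2\tau$, and hence $|\lambda(s)-\lambda(s')|\le\nu\tau$. Near any $\zeta_0\in\Omega$, the collection is separated from the rest of the spectrum by the fixed circle of radius $2\nu\im\zeta_0$ about $\lambda(s)$. Its Riesz projection is therefore holomorphic. It follows that $r$ is constant, and that symmetric polynomials in the $\lambda_a(\zeta)$ are holomorphic on $\Omega$.

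Proposition~\ref{prop:cone}(a) also holds with every smaller value of $\nu$. So, for each $s\in F_1$,
\begin{equation}\label{flat}
\max_a|\lambda_a(\zeta)-\lambda(s)|=o(\im\zeta)\qquad\text{as }\zeta\to s\text{ with }|\re\zeta-s|<\im\zeta .
\end{equation}

\paragraph{Step 4: boundary uniqueness.}
Let $f=\frac1r\sum_a\lambda_a$. For $\zeta\in\Omega'$, the disc of radius $\frac14\im\zeta$ about $\zeta$ lies in the truncated cone over a single point of $F_1$. Cauchy's estimate on this disc gives $|f'(\zeta)|\le5\nu$. Together with \eqref{flat}, the same estimate gives $f'(s+i\tau)\to0$ as $\tau\downarrow0$, for every $s\in F_1$.

The set $\Omega'$ is a Jordan domain with rectifiable boundary. Its lower boundary is a Lipschitz graph containing $F_1$, so vertical approach to $F_1$ is nontangential. By (A7), $f'=0$. Thus $f$ is a constant $\lambda_*$. By \eqref{flat}, $\lambda(s)=\lambda_*$ for all $s\in F_1$. In particular, $\lambda_*$ is real.

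The function $\prod_a(\lambda_a(\zeta)-\lambda_*)$ is also bounded and holomorphic on $\Omega'$, with vertical limit zero on $F_1$. By (A7) it vanishes identically. Hence, for any $s\in F_1$,
\[ \lambda_*\in\spec\cK(k_0+se+i\tau e)\qquad\text{for all }0<\tau<\tau_*/2 . \]
This contradicts Proposition~\ref{prop:thomas}. So $F_0$ is a null set, and Theorem~\ref{thm:gen} is proved. \qed

\section{Validity of the effective dynamics: proof of Proposition \ref{prop:eff}}\label{sec:pfeff}

Let $U(T)$ solve $i\varepsilon\dot U=h(T)U$ with $U(0)=I$, so that $U(\Tper)=M^\varepsilon(k)$. All estimates below are uniform in $0\le T\le\Tper$ and $|\xi|\le d_0$. Integrating over the fixed circle about $E$, define
\[ P(T)=\frac1{2\pi i}\oint(z-h)^{-1}dz,\qquad
X(T)=\frac1{2\pi i}\oint(z-h)^{-1}[P,\dot P](z-h)^{-1}dz . \]
By \eqref{hT}, the operator $h-H(K)$ and its $T$-derivatives are $O(\varepsilon)$ from $H^2$ to $L^2$. Hence $P-P_E$, $\dot P$, $\ddot P$, $X$ and $\dot X$ are all $O(\varepsilon)$.

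We have $[h,X]=[P,[P,\dot P]]=\dot P$. Consequently
\[ \frac d{dT}\,U^*(P+i\varepsilon X)U=U^*\big(\dot P-[h,X]+i\varepsilon\dot X\big)U=O(\varepsilon^2). \]
Integration gives $P(T)U(T)-U(T)P(0)=O(\varepsilon^2)$. Since $P(\Tper)=P(0)=P_E^\varepsilon$, this proves \eqref{comm}. It also gives
\begin{equation}\label{leak}
(I-P_E)U(T)P_E=O(\varepsilon).
\end{equation}

Put $Z(T)=e^{iET/\varepsilon}P_EU(T)P_E$. The operator $P_E(D+K)$ is bounded, so \eqref{hT} and \eqref{leak} give
\[ i\dot Z=2P_E(\xi-A(T))\cdot(D+K)Z+O(\varepsilon),\qquad Z(0)=P_E . \]
By Duhamel's formula, $Z(\Tper)=M_E(\xi)P_E+O(\varepsilon)$. Together with \eqref{leak}, this is \eqref{approx}. \qed

\appendix
\section{Classical results used in the proofs}\label{app}

\begin{enumerate}
\item[(A1)] \emph{Howland and Yajima} \cite{How74,Yaj}. For real $k$, the operator $e^{-i\tper\cK(k)}$ is unitarily equivalent to $I\otimes M(k)$. The eigenvectors of $\cK(k)$ with eigenvalue $\lambda$ are exactly the functions $e^{i\lambda t}\psi(t)$, where $\psi$ solves the fiber equation and $M(k)\psi(0)=e^{-i\lambda\tper}\psi(0)$. The same holds for the compressions $\cK_S(k)$.

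\item[(A2)] \emph{Rellich} \cite[Chapter II]{Kato}. A real-analytic family of unitary matrices on an interval has real-analytic eigenvalues and a real-analytic orthonormal eigenbasis.

\item[(A3)] \emph{Analytic Fredholm theorem} \cite[Chapter XI]{GGK}. Suppose that a holomorphic family of Fredholm operators on a connected open subset of $\C$ is invertible at one point. Then it is invertible outside a discrete set. For a family $\cT-\lambda$, the exceptional points are eigenvalues of finite algebraic multiplicity.

\item[(A4)] \emph{Differentiation of measures} \cite[Chapter 2]{Mat}. If $\mu$ is a finite Borel measure on $\R$, then $\liminf_{r\downarrow0}r^{-1}\mu([\lambda-r,\lambda+r])>0$ for $\mu$-almost every $\lambda$.

\item[(A5)] \emph{Weyl} \cite{Weyl}. If a real polynomial has an irrational coefficient other than its constant term, its values at the positive integers are equidistributed modulo $1$.

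\item[(A6)] \emph{Lusin and Novikov} \cite[Theorem 18.10]{Kec}. A Borel subset of $\R^2\times\R$ with countable sections over $\R^2$ is a countable union of graphs of Borel functions with Borel domains.

\item[(A7)] \emph{Fatou, and F.\ and M.\ Riesz} \cite[Chapter 10]{Duren}. A bounded holomorphic function on a Jordan domain with rectifiable boundary has nontangential limits almost everywhere with respect to arc length. If these limits vanish on a set of positive length, the function is zero.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ASY} J. E. Avron, R. Seiler and L. G. Yaffe, \emph{Adiabatic theorems and applications to the quantum Hall effect}, Comm. Math. Phys. 110 (1987).
\bibitem{BG} D. Bambusi and S. Graffi, \emph{Time quasi-periodic unbounded perturbations of Schr\"odinger operators and KAM methods}, Comm. Math. Phys. 219 (2001).
\bibitem{BM} M. Berti and A. Maspero, \emph{Long time dynamics of Schr\"odinger and wave equations on flat tori}, J. Differential Equations 267 (2019); arXiv:1811.06714.
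\bibitem{Bou} J. Bourgain, \emph{On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential}, J. Anal. Math. 77 (1999).
\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{EK} L. H. Eliasson and S. B. Kuksin, \emph{On reducibility of Schr\"odinger equations with quasiperiodic in time potentials}, Comm. Math. Phys. 286 (2009).
\bibitem{FW} C. L. Fefferman and M. I. Weinstein, \emph{Honeycomb lattice potentials and Dirac points}, J. Amer. Math. Soc. 25 (2012).
\bibitem{FKT} J. Feldman, H. Kn\"orrer and E. Trubowitz, \emph{Perturbatively unstable eigenvalues of a periodic Schr\"odinger operator}, Comment. Math. Helv. 66 (1991).
\bibitem{FSW} J. Fr\"ohlich, T. Spencer and P. Wittwer, \emph{Localization for a class of one dimensional quasi-periodic Schr\"odinger operators}, Comm. Math. Phys. 132 (1990).
\bibitem{GGK} I. Gohberg, S. Goldberg and M. A. Kaashoek, \emph{Classes of Linear Operators, Vol. I}, Birkh\"auser, 1990.
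\bibitem{How74} J. S. Howland, \emph{Stationary scattering theory for time-dependent Hamiltonians}, Math. Ann. 207 (1974).
\bibitem{How89} J. S. Howland, \emph{Floquet operators with singular spectrum I, II}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 50 (1989).
\bibitem{Kato50} T. Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan 5 (1950).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Kuch} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. 53 (2016), 343--414.
\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{SW22} A. Sagiv and M. I. Weinstein, \emph{Effective gaps in continuous Floquet Hamiltonians}, SIAM J. Math. Anal. 54 (2022); arXiv:2105.00958.
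\bibitem{SW26} A. Sagiv and M. I. Weinstein, \emph{Near invariance of quasi-energy spectrum of Floquet Hamiltonians}, J. Spectr. Theory 16 (2026), 425--458; arXiv:2304.10685.
\bibitem{Thomas} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. 33 (1973).
\bibitem{Weyl} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. 77 (1916).
\bibitem{Yaj} K. Yajima, \emph{Scattering theory for Schr\"odinger equations with potentials periodic in time}, J. Math. Soc. Japan 29 (1977).
\end{thebibliography}

\end{document}
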